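# Blocking Law for the Irreversibility Temperature of Ising Spin Glasses — Rigorous Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field-cooled (FC) and zero-field-cooled (ZFC) magnetizations of the Gaussian Edwards–Anderson model are studied rigorously in every dimension $d\ge2$, for a cooling rate $1/\tau$. We prove that the gap between the FC and ZFC isotherms closes as $\tau\to\infty$ if and only if $T\ln\tau\to\infty$. At any fixed, sufficiently fine resolution, the irreversibility temperature is therefore of exact order $1/\ln\tau$, whether or not an equilibrium transition exists in a field. The FC isotherm, in contrast, converges to the equilibrium one uniformly down to $T=0$.

**Keywords:** Ising spin glass, field-cooled magnetization, irreversibility line, blocking, entropy production

---

A system cooled at a rate $1/\tau$ becomes history dependent once its relaxation is too slow. If a phase transition is the cause, the temperature at which this happens should have a positive limit as $\tau\to\infty$. If the cause is thermal blocking behind finite barriers, it should fall as $1/\ln\tau$. Measurements hardly separate the two, because $\ln\tau$ can be varied so little. In this letter we separate them by proof, for the magnetization of a short-range Ising spin glass observed with fixed resolution.

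The equilibrium problem in a field remains open. Mean-field theory has a transition on the de Almeida–Thouless (AT) line [1], which is now established for the Sherrington–Kirkpatrick model [2]. The droplet theory has none [3]. In three dimensions, equilibrium simulations found no AT line [4], while later dynamical simulations found relaxation times that appear to diverge at a positive temperature [5]. Replica symmetry breaking in a field has recently been proved locally in the limit $d\to\infty$ [6].

Jönsson and Takayama (JT) [7] showed by experiment and simulation that the temperature $T_{\rm irr}$ at which the FC and ZFC curves separate depends on the cooling rate. Using a qualitative droplet scenario, they attributed both this separation and the FC cusp to blocking. Further experiments confirm that the FC state is out of equilibrium [8]. On the theoretical side, Holley proved that translation-invariant stochastic Ising models relax toward Gibbs states [9]. Franz, Mézard, Parisi and Peliti argued from nucleation that one-time observables of short-range glasses reach their equilibrium values [10]. Huse and Fisher predicted logarithmic residual energies after slow cooling [11]. None of these works proves a bound on $T_{\rm irr}$. Our purpose is to obtain upper and lower bounds of the same order for the model simulated by JT, assuming neither the droplet nor the mean-field picture.

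We take $N=n^d$ spins $\sigma_i=\pm1$ on a periodic lattice, with

$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-h\sum_i\mu_i\sigma_i .\tag{1}$$

The $J_{ij}$ are independent standard Gaussians. The field is either *uniform* ($\mu_i=1$, as in JT) or *Gaussian* (independent standard Gaussian $\mu_i$). Each spin receives heat-bath updates at rate one. We write $\beta=1/T$, $\mathbb E$ for the disorder average, and $m=N^{-1}\mathbb E\langle\sum_i\mu_i\sigma_i\rangle$.

Fix any $T_0>0$ and $H>0$, and let $0\le h\le H$. Every process starts from uniformly random spins and waits a time $\tau$ at $T_0$. After that, $T$ and $h$ are changed one at a time at rate $1/\tau$.

- **FC:** cool to $T$ in the field $h$. We also allow stops, and a final reheating to $T$ (field heating).
- **ZFC:** cool in zero field to some $T_{\min}\in(0,T]$, raise the field to $h$, and reheat to $T$. The process is *isothermal* if $T_{\min}=T$.

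Define

$$\Gamma=T\ln\tau,\qquad I(T)=\frac1H\int_0^H|m_{\rm FC}-m_{\rm ZFC}|\,dh .\tag{2}$$

For a resolution $\delta>0$, let $T_{\rm irr}$ be the supremum of the temperatures with $I(T)\ge\delta$. Throughout, $\tau$ is large and $n\ge C\ln\tau$, so the thermodynamic limit may be taken first. Positive constants $c,C$ depend only on $d,T_0,H$ unless stated otherwise.

**Theorem 1.** *For either kind of field and all $0<T\le T_0$,*

$$\frac1H\int_0^H|m_{\rm FC}-m_{\rm eq}|\,dh\le C(\ln\tau)^{-1/(2d-1)},\tag{3}$$

$$I(T)\le C\,\Gamma^{-1/(2d-2)}.\tag{4}$$

*For the isothermal ZFC process, also*

$$I(T)\ge c\,e^{-\Gamma^2}-C(\ln\tau)^{-1/(2d-1)}.\tag{5}$$

*Consequently, for this process, every $\delta<c/2$ and all sufficiently large $\tau$,*

$$\frac{\sqrt{\ln(c/2\delta)}}{\ln\tau}\le T_{\rm irr}\le\frac{(C/\delta)^{2d-2}}{\ln\tau}.\tag{6}$$

Equation (6) follows directly from (4) and (5). Results at a single value of $h$ are given in Theorem 2.

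The proofs track the excess free energy. For given disorder, let $p$ be the law of the spins and $\pi$ the Gibbs measure at the current $(T,h)$. Let $u$ and $s$ be the disorder-averaged energy and entropy of $p$ per spin. Let $f$ and $u_0$ be the corresponding equilibrium free energy and ground-state energy. With $D$ the relative entropy, set

$$\Delta=u-Ts-f=\frac TN\,\mathbb E D(p\|\pi),\qquad 0\le\Delta\le C .$$

Differentiation along a process gives

$$\dot\Delta=-T\Pi-(s-s_{\rm eq})\dot T-(m-m_{\rm eq})\dot h ,\tag{7}$$

where $\Pi\ge0$ is the entropy production per spin. To write it explicitly, let $\sigma^i$ be $\sigma$ with spin $i$ flipped, and put

$$\nabla_i g=g(\sigma^i)-g(\sigma),\qquad Q(\sigma,\sigma^i)=\frac{\pi(\sigma)\pi(\sigma^i)}{\pi(\sigma)+\pi(\sigma^i)},\qquad \mathcal E_\pi(g)=\frac12\sum_{\sigma,i}Q\,(\nabla_ig)^2 .$$

With $\rho=p/\pi$ we then have

$$N\Pi=\frac12\,\mathbb E\sum_{\sigma,i} Q\,\nabla_i\rho\,\nabla_i\ln\rho\ \ge\ 4\,\mathbb E\,\mathcal E_\pi(\sqrt\rho).$$

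We first treat temperatures well above $1/\ln\tau$. There, a state that produces little entropy must have nearly the equilibrium free energy.

**Lemma.** *For every integer $1\le L\le n/2$ and every disorder-dependent law $p$,*

$$\Delta\le \frac{C_1}{L}+e^{C_1\beta L^{d-1}}\,T\Pi .\tag{8}$$

*Proof.* Cut the lattice into at most $2^dN/L^d$ boxes $B$ with sides at most $L$. Let $X$ be the sum of $|J_{ij}|$ over the cut bonds, so that $\mathbb EX\le2dN/L$. Let $\pi'=\prod_B\pi'_B$ be the Gibbs measure without these bonds. Write $p_B^\xi$ and $\pi_B^\xi$ for the conditional laws in $B$ given the outside spins $\xi$.

The entropy of $p$ is at least the sum of the conditional entropies of the boxes. Hence $D(p\|\pi')\le\sum_B\sum_\xi p(\xi)D(p_B^\xi\|\pi'_B)$. Replacing $\pi'$ by $\pi$ costs at most $2\beta X$. Replacing every $\pi'_B$ by $\pi_B^\xi$ costs at most $4\beta X$ in total. Thus

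$$D(p\|\pi)\le6\beta X+\sum_B\sum_\xi p(\xi)\,D(p_B^\xi\|\pi_B^\xi).\tag{9}$$

Inside a box we use the standard cut-width argument [12]. Order the sites lexicographically. At most $dL^{d-1}$ bonds of $B$ join an initial segment to its complement. Let $W_B$ be the largest sum of $|J_{ij}|$ over such a cut, and put $\nu=\pi_B^\xi$.

Join two configurations $x,y$ by flipping their differing spins in order. A point $z=(y_{<i},x_{\ge i})$ of this path has the complement $\bar z=(x_{<i},y_{\ge i})$. All fields cancel in the ratio of weights, so

$$\nu(x)\nu(y)\le e^{4\beta W_B}\nu(z)\nu(\bar z).$$

For a given step $z\to z^i$, the complement of either endpoint determines $(x,y)$. The paths using this step therefore have total weight at most $e^{4\beta W_B}\min\{\nu(z),\nu(z^i)\}$. This is at most $2e^{4\beta W_B}Q(z,z^i)$, with $Q$ formed from $\nu$. The Cauchy–Schwarz inequality along the paths gives

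$$\mathrm{Var}_\nu\, g\le2L^de^{4\beta W_B}\mathcal E_\nu(g).\tag{10}$$

Let $Y_B$ be the sum of $|J_{ij}|$ over the bonds touching $B$, plus $H\sum_{i\in B}|\mu_i|$. Then

$$\ln(1/\min\nu)\le R_B:=L^d\ln2+2\beta Y_B .$$

Any law $q$ on $B$ satisfies $D(q\|\nu)\le R_B$. It also satisfies $D(q\|\nu)\le(2+R_B)\mathrm{Var}_\nu\sqrt{q/\nu}$ [13].

Call $B$ good if $W_B\le AL^{d-1}$ and $Y_B\le AL^d$. For a large constant $A$, a box is bad with probability at most $L^de^{-L^{d-1}}+CL^{-d}\le CL^{-2}$. This follows from an exponential moment bound for each cut and Chebyshev's inequality for $Y_B$. Since $\mathbb E(TR_B)^2\le CL^{2d}$, we obtain $\mathbb E[TR_B\mathbf 1_{\rm bad}]\le CL^{d-1}$. The bad boxes and the term $6\beta X$ in (9) thus contribute at most $C/L$ to $\Delta$.

In a good box, (10) and $\beta\ge1/T_0$ give $D(q\|\nu)\le e^{C\beta L^{d-1}}\mathcal E_\nu(\sqrt{q/\nu})$. Take $q=p_B^\xi$. These Dirichlet forms, weighted by $p(\xi)$ and summed over all boxes, add up to $\mathcal E_\pi(\sqrt\rho)$. Averaging over the disorder proves (8). ∎

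Now consider any of our processes at a moment when its temperature is $T$. Suppose $\Gamma\ge\max(2,8C_1)$. During the preceding time $\sqrt\tau$ the temperature was at least $T/2$. Choose $L=\lfloor(\Gamma/8C_1)^{1/(d-1)}\rfloor$. Then the exponential in (8) is at most $\tau^{1/4}$ throughout that interval, and (7) gives

$$\dot\Delta\le-\tau^{-1/4}(\Delta-C_1/L)+2/\tau .$$

Integration yields $\Delta\le C_1/L+Ce^{-\tau^{1/4}}+2\tau^{-3/4}$. Since $\Gamma\le T_0\ln\tau$,

$$\Delta\le C\,\Gamma^{-1/(d-1)} .\tag{11}$$

For smaller $\Gamma$ this holds because $\Delta\le C$. Only the last $\sqrt\tau$ units of time were used, so an earlier sudden switching of the field would not affect (11).

The FC state stays close to equilibrium even where (11) gives no information. The reason is that little entropy is left when it freezes.

In equilibrium, the log-odds of $\sigma_i\sigma_j$ are $2\beta(J_{ij}+x)$, where $x$ does not depend on $J_{ij}$. The entropy of a binary variable, integrated over its log-odds, equals $\pi^2/3$. The mean entropy of $\sigma_i\sigma_j$ is therefore at most $(2\pi)^{-1/2}\pi^2T/6<T$. One spin and the bond variables of a spanning tree determine $\sigma$, so $s_{\rm eq}\le T+N^{-1}\ln2$. Integrating in $T$,

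$$u_0-T^2-N^{-2}\le f(T)\le u_0 .\tag{12}$$

Set $T_1=(\ln\tau)^{-1/(2d-1)}\ge1/N$. For $T\ge T_1$, (11) gives $\Delta\le CT_1^2$. For $T\le T_1$, put

$$\Psi=u-Ts-u_0+5T_1^2 .$$

The variational principle and (12) give $u-2T_1s\ge f(2T_1)\ge u_0-5T_1^2$. Hence $s\le\Psi/T_1$, and at fixed field

$$\dot\Psi\le s|\dot T|\le\Psi\,|\dot T|/T_1 .$$

On reaching $T_1$ we have $\Psi\le\Delta+5T_1^2\le CT_1^2$. Below $T_1$ the total variation of $T$ is at most $2T_1$, including any reheating. So $\Psi$ grows by at most a factor $e^2$. Finally, $\Delta\le\Psi$ by (12). We conclude that, for all $T$ and $h$,

$$\Delta_{\rm FC}\le C(\ln\tau)^{-2/(2d-1)} .\tag{13}$$

To pass to the magnetization, use $p$ as a trial state in the fields $h\pm k$. This gives $f(h\pm k)\le f(h)+\Delta\mp km$. Since $m_{\rm eq}=-\partial f/\partial h$ increases with $h$, for every $k>0$

$$m_{\rm eq}(h-k)-\Delta/k\le m\le m_{\rm eq}(h+k)+\Delta/k .\tag{14}$$

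Suppose that a family of states indexed by $h\in[0,H]$ has $\Delta\le\bar\Delta$. As $m_{\rm eq}$ is odd in $h$, integration of (14) gives

$$\int_0^H|m-m_{\rm eq}|\,dh\le\frac{H\bar\Delta}{k}+\int_{H-k}^{H+k}m_{\rm eq}\,dh\le\frac{H\bar\Delta}{k}+2k .\tag{15}$$

Take $k=\bar\Delta^{1/2}$. Then (13) proves (3), and (11), applied to both FC and ZFC, proves (4).

We next show that the ZFC state is blocked when $\Gamma$ is bounded. Rare strongly coupled clusters are a known source of slow relaxation [14], and pairs of spins suffice here. Mark $\lfloor n/3\rfloor^d\ge N/6^d$ parallel bonds on a grid of spacing three, so that no bond joins two marked pairs. For a final field $h>0$, call a marked pair $ij$ a *trap* if

- $J_{ij}\ge\Gamma+3h$ and $1\le\mu_i,\mu_j\le2$;
- the other bonds touching $i$ or $j$ have total modulus at most $h$.

A marked pair is a trap with probability at least $c_he^{-\Gamma^2}$, where $c_h>0$ depends on $h$.

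In the last unit of time of the zero-field cooling, some spin of the trap is updated with probability $1-e^{-2}$. The last such update leaves the two spins parallel with probability at least $1/2$. By spin-flip symmetry, both then point down with probability at least $1/5$.

While both point down, each feels a local field of at least $\Gamma$ along its own direction. The temperature no longer exceeds $T$, so each flips at a rate of at most $e^{-2\Gamma/T}=\tau^{-2}$. The remaining time is at most $(H+T_0)\tau$. The trap therefore ends pointing down with probability at least $1/10$.

Reversing such a trap lowers $\mathcal H$ by at least $4h-2h=2h$, and the gains from different traps add. Thus $u-u_0\ge c_he^{-\Gamma^2}$, with a smaller $c_h$. Since $f\le u_0$, every ZFC process, with or without reheating, obeys

$$\Delta_{\rm ZFC}(h)\ge c_he^{-\Gamma^2}-T\ln2 .\tag{16}$$

This does not yet bound the magnetization, because the other spins of a frustrated system might compensate for the traps. The second law excludes such compensation on average. The isothermal ZFC states for $0\le h\le H$ lie on a single field ramp, along which (7) integrates to

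$$\int_0^H(m_{\rm eq}-m_{\rm ZFC})\,dh=\Delta_{\rm ZFC}(H)-\Delta_{\rm ZFC}(0)+T\!\int\Pi\,dt .\tag{17}$$

The last term is nonnegative, and the first is bounded below by (16). The state at $h=0$ is an FC state in zero field, so (13) bounds $\Delta_{\rm ZFC}(0)$. Combining these facts with (3),

$$\frac1H\int_0^H(m_{\rm FC}-m_{\rm ZFC})\,dh\ge ce^{-\Gamma^2}-CT-C(\ln\tau)^{-1/(2d-1)} .$$

If $T\le(\ln\tau)^{-1/2}$, the term $CT$ is absorbed into the last one. Otherwise $e^{-\Gamma^2}\le1/\tau$ and the right-hand side of (5) is negative. This proves (5) and completes the proof of Theorem 1. ∎

It remains to examine the dependence on the field, beginning with weak fields. A random gauge transformation makes the $\mu_i$ independent and symmetric in the uniform case too. In equilibrium $\langle\sigma_i\rangle=\tanh(\beta h\mu_i+x_i)$, with $x_i$ independent of $\mu_i$. Hence $m_{\rm eq}\le\beta h$ for $h\ge0$.

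The integral of $m_{\rm eq}$ in (15) is then at most $2\beta Hk$. Optimizing $k$ gives $I\le C\beta^{1/2}\Gamma^{-1/(2d-2)}$, with $C$ independent of $H\le1$. A splitting equal to a fraction $\delta$ of the Curie value $H/T$ is therefore possible only if

$$H\le C\delta^{-1}T^{1/2}(T\ln\tau)^{-1/(2d-2)} .\tag{18}$$

The irreversible region thus collapses onto the axis $h=0$, as in the dynamical crossover proposed by Takayama and Hukushima [15]. The droplet theory gives the crossover field as $\Gamma^{-(d/2-\theta)/\psi}$, with stiffness exponent $\theta\le(d-1)/2$ and barrier exponent $\psi\le d-1$ [3]. The exponent proved in (18) is the one obtained at these two limiting values.

In two situations the average over $h$ can be removed. Define $T_{\rm irr}(h)$ as before, with $|m_{\rm FC}-m_{\rm ZFC}|$ in place of $I$.

**Theorem 2.** *(a) For a Gaussian field, every $0<h\le H$ and all $T\le T_0$,*

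$$|m_{\rm FC}-m_{\rm eq}|\le \frac{C}{\sqrt h}(\ln\tau)^{-1/(2d-1)},\qquad |m_{\rm FC}-m_{\rm ZFC}|\le \frac{C}{\sqrt h}\,\Gamma^{-1/(2d-2)} .$$

*(b) For a uniform field $h\ge h_0(d,T_0)$, the infinite-volume Gibbs state is almost surely unique at each $T\le T_0$. Nevertheless, for each small $\delta$ there is a $b$ such that*

$$\frac1{\ln\tau}\le T_{\rm irr}(h)\le \frac b{\ln\tau}$$

*for large $\tau$. This holds for the isothermal process and for reheating from any $T_{\min}\le1/\ln\tau$.*

*Proof of (a).* We use the observation that Gaussian disorder is strongly log-concave when conditioned on an equilibrium configuration (see [6,16] and references therein). In equilibrium put $K_{ij}=J_{ij}\sigma_i\sigma_j$ and $y_i=h\mu_i\sigma_i$. Their joint density is

$$2^N\gamma_1(K)\,\gamma_h(y)\,\frac{e^{\beta(\sum K_{ij}+\sum y_i)}}{Z(K,y)} .$$

Here $\gamma_h$ is the product Gaussian density of variance $h^2$, and $Z$ is the partition function with couplings $K$ and fields $y$. The last factor is log-concave and does not depend on $h$.

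In the variables $K$ and $v=y/h$, the Brascamp–Lieb inequality [17] gives $\mathrm{Var}\,G\le\mathbb E\langle|\nabla G|^2\rangle$. Differentiating $\gamma_h$, and using $\mathbb E|v|^2=N$, we find

$$N\frac{\partial(hm_{\rm eq})}{\partial h}=\mathrm{Cov}\Big(\sum_iv_i,\ |v|^2\Big)\le\sqrt N\sqrt{4N}.$$

Thus $\partial m_{\rm eq}/\partial h\le2/h$ at all temperatures. If $\Delta\le h$, then (14) with $k=\sqrt{h\Delta}/2$ gives $|m-m_{\rm eq}|\le4\sqrt{\Delta/h}$. For $\Delta>h$ this bound is trivial. Now apply (11) and (13). ∎

*Proof of (b).* Let $S_i=\sum_j|J_{ij}|$. We start with uniqueness and the upper bound, using disagreement percolation [18]. Open each site independently, with probability equal to the largest total-variation distance between its single-site conditional laws. The influence of a boundary on the law of a spin is then at most the probability of an open path between them.

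For $T\le T_0$ and fields within $1$ of $h$, the opening probability has disorder average at most

$$\varepsilon=\mathbb P(S_i>h/2)+e^{-(h-2)/T_0}.$$

Sites of one sublattice share no bonds. The mean influence from distance $R$ is therefore at most $C\varepsilon^{-1}(2d\sqrt\varepsilon)^R$. For large $h$ this decays exponentially, which proves uniqueness.

The same estimate shows that $m_{\rm eq}$ is uniformly approximated by the mean magnetization at the centre of a fixed box with plus boundary spins. That function extends continuously to $T=0$, since the ground state of the box is almost surely unique. Hence some $k>0$ gives $m_{\rm eq}(h+k)-m_{\rm eq}(h-k)\le\delta/2$ for all $T\le T_0$ and large $n$. Equations (11) and (14) now give $T_{\rm irr}(h)\le b/\ln\tau$.

For the lower bound, set $T=1/\ln\tau$ and let $\tau\to\infty$. Call a site *strong* if $S_i\ge h$, and *weak* otherwise. A *small cluster* is a connected component of one or two strong sites.

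During any fixed final time interval, the updates converge to zero-temperature updates in the field $h$. In both processes, therefore, a weak spin ends up $+$ with probability tending to one. Likewise, a small cluster ends in a state that is stable against single flips in its $+$ surroundings. In the FC process this is its lowest state with probability tending to one, because $u-u_0\to0$ by (13).

A single spin has one stable state, and two stable states of a pair differ in both spins. In the limit, only two kinds of cluster can thus contribute negatively to $m_{\rm FC}-m_{\rm ZFC}$.

- *Pairs whose lowest state is $--$.* Their $4d-2$ outer bonds must sum to less than $-2h$. This has probability at most $e^{-h^2/(2d-1)}$.
- *Clusters of three or more strong sites.* Each of their sites lies in a connected triple with $S_1+S_2+S_3\ge3h$. For each choice of bond signs, the corresponding linear form is Gaussian with variance $6d+4$. The probability is at most $C_de^{-9h^2/(12d+8)}$.

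To find a larger positive contribution, let $a=(h+1)/(2d+1)$. Consider a pair with $J_{ij}\in[2a,2a+1]$ and all outer bonds in $[-a-1,-a]$. Require $|J|\le1$ on every other bond touching its neighbours. This event has probability at least $e^{-h^2/(2d+1)-C_dh}$. For large $h$, such a pair is a small cluster with lowest state $++$.

After zero-field cooling, its $4d-1$ large bonds are all satisfied with probability tending to one. Indeed, if one is not, resetting the pair and its neighbours gains an energy of at least $2a-C_d>0$. Each such group touches boundedly many others, so a fixed fraction of the groups can be reset independently. A positive density of failures would then contradict $u-u_0\to0$.

By symmetry, the pair is $--$ and its neighbours are $+$ with probability tending to $1/2$. In this state each of the $4d$ spins feels a local field of at least $1$ along its own direction, for all applied fields up to $h$. Each flips at a rate of at most $\tau^{-2}$, so the state survives to the end with probability tending to one.

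Since $1/(2d+1)$ is smaller than both $1/(2d-1)$ and $9/(12d+8)$, these pairs dominate for large $h$. Thus $\liminf_{\tau\to\infty}(m_{\rm FC}-m_{\rm ZFC})>0$ at $T=1/\ln\tau$. ∎

The blocking interpretation of the FC–ZFC separation is thus a theorem for the Edwards–Anderson model. In three dimensions the gap between the isotherms is at most $C(T\ln\tau)^{-1/4}$, and it stays positive as long as $T\ln\tau$ is bounded. At fixed resolution, the time needed to close it obeys Arrhenius bounds on both sides. Neither critical slowing down at a positive temperature nor a Vogel–Fulcher law can describe that time asymptotically.

The FC cusp has a different status from the one JT proposed. By (3) and Theorem 2(a), blocking displaces the three-dimensional FC curve by at most $C(\ln\tau)^{-1/5}$, in field average or, for a Gaussian field, at each $h$. The same bound covers the relaxation during stops and the gap between field cooling and field heating. Any cusp-like feature whose size survives slow cooling must therefore belong to the equilibrium curve, where it may be rounded.

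These results have three limitations. They are asymptotic, and the constants are too crude for laboratory values of $\ln\tau$. In a weak uniform field, the magnetization bounds of Theorem 1 are field averages, and the lower bound for reheating concerns only the free energy. Finally, $\delta$ is fixed before $\tau\to\infty$, so the existence of an AT line is not decided. If such a line exists, it can affect how fast the splitting decays, but it cannot keep the isotherms apart.
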